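# Cluster Phases of the Vicsek Model in the Thermodynamic Limit: A Sharp Threshold for a Single DBSCAN Cluster

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Miyahara *et al.* suggest that the number of DBSCAN clusters in the Vicsek model falls from $O(N)$ to $O(1)$ as the interaction radius $r$ grows, at fixed density $\rho$ and observation time $t$. We analyze this crossover rigorously, for both the original circular-mean alignment rule and the arithmetic-mean rule. We prove that the number of clusters per agent converges to a constant $\beta(r)$ that is strictly positive for every $r$. The $O(1)$ regime is therefore a finite-size effect. We then show that $\ln\beta(r)=-\pi\rho(r-\sigma)^2+o(r)$ for large $r$, and that a single cluster appears at the sharp threshold $r=\sqrt{\ln N/(\pi\rho)}+\sigma+o(1)$. For the circular-mean rule, $\sigma=(t-1)\,v\sin(\eta/2)/(\eta/2)$, where $v$ is the speed and $\eta$ the noise magnitude. For the arithmetic-mean rule, $\sigma=0$. Thus Vicsek alignment moves the connectivity threshold of random geometric graphs by an explicit, noise-dependent amount.

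## I. Introduction

The Vicsek model is the basic model of collective motion in active matter [1]. Its phase diagram has been mapped by large simulations [2,3]. Its clusters have also been studied numerically, in connection with percolation [4] and with aggregation at very low noise [5].

Miyahara, Yoneki, Mizohata, and Roychowdhury [6] classified the states of the model with the clustering algorithm DBSCAN [7]. They fixed the density and the observation time and fitted the number of clusters by $n_{\rm cl}=\alpha+\beta N$. They reported a crossover from $\beta>0$ to a single-cluster regime $(\alpha,\beta)=(1,0)$ as the radius increases. They also saw a narrow range with $\alpha\approx1$ and $\beta>0$, and left its thermodynamic limit open. Their model averages angles arithmetically. It is compared with the original model in Ref. [8].

Rigorous cluster counts are available for independent points. The geometric graph on $N$ uniform points has an extensive number of components at fixed $r$, and it becomes connected at $\pi\rho r^2\approx\ln N$ [9,10]. Between these regimes, Penrose and Yang showed that the planar component count is asymptotic to $N\exp(-\pi\rho r^2)$ [11]. Independent motion preserves the uniform law, so it does not change these answers at a given time [12]. For aligning agents, Chen, Liu, and Guo related synchronization in a noiseless, linearized model to the static connectivity radius [13]. Chen studied order and connectivity in the noisy model at fixed $N$ by treating the noise as a control [14]. We know of no earlier limit theorem for the cluster count of the noisy interacting model.

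Here we determine that count in the setting of Ref. [6], without a mean-field approximation or any assumption of small speed. We prove linear growth in $N$ at every radius, and we locate the crossover to within $o(1)$. *Under the original rule, its location differs from that for independent points.*

The mechanism is as follows. A second cluster must be surrounded by an empty disc of radius $r$. The circular mean amplifies a very weak outward bias of the initial headings into a full outward flow, which widens a hole by $\sigma$. An initial hole of radius $r-\sigma$ is therefore enough. The main difficulty is that the same flow pulls the enclosed agents away from the center of the hole.

Sections II and III define the model and the clusters. Section IV states the results, which are proved in Secs. V and VI. Section VII returns to the phases of Ref. [6], and Sec. VIII concludes.

## II. Vicsek model

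### A. Definition

There are $N$ agents on a square torus of side $L$, and $\rho=N/L^2$ is fixed. Let $\mathbf e(\theta)=(\cos\theta,\sin\theta)$. With unit time step, the update is

$$
x_i(k+1)=x_i(k)+v\,\mathbf e(\theta_i(k)),\qquad \theta_i(k+1)=\bar\theta_i(k)+\xi_i(k+1). \tag{1}
$$

Let $\mathcal N_i(k)=\{j:|x_j(k)-x_i(k)|\le r\}$, which includes $i$. The *circular rule* [1] and the *arithmetic rule* [6] are, respectively,

$$
\bar\theta_i(k)=\arg\sum_{j\in\mathcal N_i(k)}\mathbf e(\theta_j(k)),\qquad 
\bar\theta_i(k)=\frac1{|\mathcal N_i(k)|}\sum_{j\in\mathcal N_i(k)}\theta_j(k). \tag{2}
$$

Under the circular rule, angles are compared modulo $2\pi$ and $\arg 0=0$. Under the arithmetic rule, angles are real numbers.

The initial positions are uniform on the torus, the initial headings are uniform on $[-\pi,\pi)$, and the noises are uniform on $[-\eta/2,\eta/2]$. All are independent. We fix $v>0$, $0<\eta<2\pi$, and an integer observation time $t\ge1$. Then $|\theta_i(k)|\le(k+1)\pi$. Put

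$$
s=\mathbb E\cos\xi=\frac{\sin(\eta/2)}{\eta/2}>0,\qquad 
\sigma=\begin{cases}(t-1)vs&\text{(circular rule)},\\ 0&\text{(arithmetic rule)}.\end{cases} \tag{3}
$$

We write $B(x,D)$ for the closed disc of radius $D$ about $x$. Appendix A lists the main symbols.

### B. Poisson system and locality

The *mark* of an agent is $(x(0),\theta(0),\xi(1),\dots,\xi(t))$. Let $\mu$ be the product of $\rho\,dx$ and the law of the angular variables. In the *Poisson system*, the marks form a Poisson process of intensity $\mu$.

We use two standard facts about Poisson processes [15]. First, independent, identically distributed displacements preserve a homogeneous Poisson process. Second, let $g$ be a bounded function with values in $\mathbb R$ or $\mathbb R^2$ that vanishes outside a set of intensity $V$. The exponential formula gives Bernstein's inequality for its sum over the points:

$$
\mathbb P\Big(\big|\textstyle\sum g-\mathbb E\sum g\big|\ge y\Big)\le4\exp\Big(-\dfrac{cy^2}{V+y}\Big), \tag{4}
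$$

where $c>0$ depends only on the bound for $g$.

**Lemma 1.**

(a) The configuration in a set at time $t$ is determined by the marks of the agents that start within $\ell=t(r+2vt)+vt$ of that set.

(b) The probability of any event in the $N$-agent system is at most $C\sqrt N$ times its Poisson probability. If the event is determined by the agents starting in a region of area at most $L^2/2$, the factor is an absolute constant.

*Proof.* Agents that interact before time $t$ start within $r+2vt$ of each other, and each agent moves at most $vt$. Induction on time gives (a).

The $N$-agent system is the Poisson system conditioned on having $N$ agents, an event of probability at least $c/\sqrt N$. For the second claim in (b), the number of agents outside the region is an independent Poisson variable of mean at least $N/2$. Each of its values has probability at most $C/\sqrt N$. ∎

By (a), the Poisson system is also well defined on the plane. Local events have the same probability there as on a sufficiently large torus.

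## III. DBSCAN

### A. Clusters

As in Ref. [6], DBSCAN is applied to the positions at time $t$ with the same radius $r$. Fix $m=n_{\min}\ge1$. Agent $i$ is a *core* agent if $|\mathcal N_i(t)|\ge m$. Join two agents if their distance is at most $r$. The clusters correspond to the connected components of the graph on the core agents. A non-core agent adjacent to a core agent is attached to one adjacent cluster, and the choice does not affect $n_{\rm cl}$.

Core agents of different clusters are more than $r$ apart. Comparing areas gives

$$
\#\{\text{clusters with a core agent in }B(x,D)\}\le(1+2D/r)^2. \tag{5}
$$

### B. Order parameters

The two order parameters introduced in Ref. [6] are $n_{\rm cl}/N$ and

$$
v_{\rm icop}=\frac1N\sum_{\text{clusters }\mathcal C}\Big|\sum_{i\in\mathcal C}\mathbf e(\theta_i(t))\Big|.
$$

Below, positive constants $c,C$ and the constants in $O(\cdot)$ may depend on $\rho,v,\eta,t,m$. They depend on $r$ only in Theorem 1 and its proof.

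## IV. System-size dependence of the number of clusters

All three theorems hold for both rules.

**Theorem 1 (fixed radius).** For every $r>0$ there is $\beta(r)>0$ such that, for all large $N$ and all $y\ge0$,

$$
\mathbb P\big(|n_{\rm cl}-\beta(r)N|\ge C\sqrt N+y\big)\le2\exp\big(-y^2/(CN)\big).
$$

Moreover, $v_{\rm icop}\ge c$ with probability tending to one.

**Theorem 2 (cluster density).** Let $a=1/(20t)$. As $r\to\infty$,

$$
\ln\beta(r)=-\pi\rho(r-\sigma)^2+o(r^{1-a}).
$$

**Theorem 3 (sharp threshold).** Let $r_0=\sqrt{\ln N/(\pi\rho)}$, and let $r=r_N\to\infty$ as $N\to\infty$.

(i) If $r\ge r_0+\sigma+r_0^{-a}$, then with probability tending to one all agents are core agents and form one cluster.

(ii) If $r\le r_0+\sigma-r_0^{-a}$, then, in probability, $n_{\rm cl}\to\infty$ and

$$
\frac{\ln(n_{\rm cl}/N)+\pi\rho(r-\sigma)^2}{r^{1-a}}\to0 .
$$

For $m=1$, Theorem 3 gives the connectivity threshold of the interaction graph at time $t$.

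## V. Fixed radius

We prove Theorem 1 in three steps.

*Concentration.* By Lemma 1(a), adding an agent that starts at $x$ changes the final configuration only in $B(x,\ell)$. Components of core agents that avoid $B(x,\ell+2r)$ are unaffected. By Eq. (5), $n_{\rm cl}$ therefore changes by at most $C$. The bounded-differences inequality [16] gives the stated tail bound about $\mathbb En_{\rm cl}$. By adding or removing agents, we also see that the $N$-agent and Poisson means differ by $O(\sqrt N)$.

*Convergence of the mean.* Let $n^{(D)}$ count the clusters whose set of core agents has diameter at most $D$, where $D\ge2r$. Any other cluster contains $\lfloor D/(2r)\rfloor$ core agents at mutual distances greater than $r$. Comparing areas gives

$$
0\le n_{\rm cl}-n^{(D)}\le CN/D. \tag{6}
$$

Give each core agent of a counted cluster a weight equal to the reciprocal of the number of core agents in that cluster. The weights sum to $n^{(D)}$, and each is determined by the configuration within distance $D+2r$. By locality and translation invariance, the Poisson mean of $n^{(D)}$ is $\beta_DN$, with $\beta_D$ independent of $L$ when $L$ is large and $D\le L/4$.

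By Eq. (6), $\beta_D$ increases to a limit $\beta$, and $\beta-\beta_D\le C/D$. Taking $D=L/4$ gives $\mathbb En_{\rm cl}=\beta N+O(\sqrt N)$.

*Positivity.* Fix a small $\kappa\in(0,1)$. Consider the event that exactly $m$ agents start in a given disc of radius $r+2vt+2$, that they start within $\kappa$ of its center, and that their initial headings and noises lie in $[-\kappa,\kappa]$. This event has positive Poisson probability.

On this event, the $m$ agents meet no others up to time $t$. Under either rule their headings satisfy $|\theta(k)|\le(k+1)\kappa$. For small $\kappa$ they stay within $r$ of each other, form a cluster, and contribute at least $m/(2N)$ to $v_{\rm icop}$.

The torus contains $cN$ disjoint discs of this size, and the corresponding Poisson events are independent. A fixed positive fraction of them occur, except with probability $\exp(-cN)$. Lemma 1(b) transfers this to the $N$-agent system. Hence $\beta>0$, and $v_{\rm icop}\ge c$ with probability tending to one. ∎

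## VI. Large radius

Throughout this section $r$ is large, and

$$
\Lambda=\pi\rho(r-\sigma)^2 .
$$

Probabilities in Secs. VI A–D refer to the Poisson system on the plane.

### A. Motion around a hole

We first approximate each trajectory near a hole by a function of the agent's own mark. Set

$$
b=2(t+1)v+1,\qquad R=2(t+1)r,\qquad \delta=r^{-2/3},\qquad \varepsilon=r^{-1/3}\ln r .
$$

Write an initial position as $x(0)=u\,\mathbf e(\varphi)$ with $u\ge0$. The agent is *outer* if $u>r-b$, and *inner* otherwise.

For $|z|\ge r/2$, define

$$
J(z)=\int_{B(z,r)\setminus B(0,r)}\frac{x}{|x|}\,dx .
$$

Slicing parallel to $z$ shows that the domain has area at least $r^2/2$. On this domain, $x\cdot z>|z|^2/2$ and $|x|\le3|z|$. By reflection symmetry,

$$
J(z)=|J(z)|\,z/|z|,\qquad |J(z)|\ge r^2/12. \tag{7}
$$

The following notation lets us treat the two rules together.

| | circular rule | arithmetic rule |
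|---|---|---|
| $f(\theta)$ | $\mathbf e(\theta)$ | $\theta$ |
| $\vartheta(k)$ for $k\ge1$ | $\varphi+\xi(k)$ | $\xi(k)$ |
| $\tau_0(z)$ | $\rho\delta J(z)/2$ | $0$ |
| $\tau_k(z)$ for $k\ge1$ | $\rho sJ(z)$ | $0$ |
| $\Delta$ | $r\ln r$ | $r^{5/3}$ |

With $\vartheta(0)=\theta(0)$, the *reference trajectory* of an agent is

$$
X(k)=x(0)+v\sum_{l<k}\mathbf e(\vartheta(l)).
$$

Call a configuration of marks *regular* if it has at most $\Delta$ inner agents and the following conditions hold for all $z\in\mathbb Z^2$ with $r/2\le|z|\le R$ and all $0\le k<t$.

- **(R1)** The set $O_z$ of outer agents starting in $B(z,r)$ has size between $\rho r^2/4$ and $4\rho r^2$.
- **(R2)** At most $\Delta$ outer agents start within $2vt+1$ of the circle $\partial B(z,r)$.
- **(R3)** $\big|\sum_{j\in O_z}f(\vartheta_j(k))-\tau_k(z)\big|\le\Delta$.

Regularity depends only on the agents starting in $B(0,R+2r)$.

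**Lemma 2.** In a regular configuration, every outer agent starting in $B(0,2r)$ satisfies $|\theta(k)-\vartheta(k)|\le C\varepsilon$ for $k<t$, and $|x(k)-X(k)|\le C\varepsilon$ for $k\le t$.

*Proof.* We prove the heading bound at time $k$ for all outer agents starting in $B(0,R-(2k+1)r)$, by induction on $k$. At time $0$ the error is zero.

For the step from $k$ to $k+1$, let $z$ be a lattice point nearest to $x_i(0)$. By (R2) and the bound on inner agents, $\mathcal N_i(k)$ and $O_z$ differ by at most $2\Delta$ agents. Their common members start within $2r$ of $x_i(0)$, so the induction hypothesis applies to them. By (R1) and (R3),

$$
\sum_{j\in\mathcal N_i(k)}f(\theta_j(k))=\tau_k(z)+O(\Delta)+\mathbf 1_{k\ge1}\,O(\varepsilon r^2).
$$

For the arithmetic rule, division by $|\mathcal N_i(k)|\ge cr^2$ gives $\bar\theta_i(k)=O(\varepsilon)$.

For the circular rule, Eq. (7) gives $|\tau_0|\ge cr^{4/3}$, and $|\tau_k|\ge cr^2$ for $k\ge1$. In both cases the relative error is $O(\varepsilon)$. Hence $\bar\theta_i(k)=\arg z+O(\varepsilon)=\varphi_i+O(\varepsilon)$.

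This completes the induction. Summing over time gives the position bound. ∎

### B. Probability of a hole

**Lemma 3.** Fix $w>0$. The probability that the annulus $\mathcal A=\{w<|x|\le r-1/r\}$ contains fewer than $m$ agents at time $t$ is at most $\exp(-\Lambda+Cr\varepsilon)$. Here $C$ may also depend on $w$.

*Proof.* We use the fact that a Poisson variable of mean $\lambda\ge1$ is less than $m$ with probability at most $m\lambda^m\exp(-\lambda)$.

*Circular rule.* Let $G_\alpha$ be the distribution function of $\cos(\alpha+\xi)$, which is continuous. Two circular arcs of given lengths overlap most when they have the same center. Therefore $G_\alpha\ge G_0$.

For $k\ge1$, put $\alpha=\bar\theta_i(k-1)-\varphi_i$ and

$$
Z_i(k)=G_0^{-1}\Big(G_\alpha\big(\cos(\alpha+\xi_i(k))\big)\Big)\ \ge\ \cos(\theta_i(k)-\varphi_i),
$$

where $G_0^{-1}$ takes values in $[\cos(\eta/2),1]$. Given the past, the $Z_i(k)$ are independent, each with the law of $\cos\xi$. Consequently the variables

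$$
W^{(i)}=v\cos(\theta_i(0)-\varphi_i)+v\sum_{k=1}^{t-1}Z_i(k)
$$

are independent and identically distributed, are independent of the initial positions, and have mean $\sigma$.

The displacement of agent $i$ along $\mathbf e(\varphi_i)$ is at most $W^{(i)}$, and its transverse displacement is at most $vt$. If $u_i>w+vt$, then

$$
w^2<|x_i(t)|^2\le(u_i+W^{(i)})^2+(vt)^2 .
$$

For a suitable constant $C_1$, every agent with $w+vt<u_i\le r-C_1/r-W^{(i)}$ therefore ends in $\mathcal A$. The number of these agents is Poisson, with mean

$$
\pi\rho\,\mathbb E\big(r-C_1/r-W^{(i)}\big)^2-\pi\rho(w+vt)^2=\Lambda+O(1).
$$

This proves the claim for the circular rule.

*Arithmetic rule.* Every agent starting in $\mathcal D=\{w+vt<|x|\le r-b\}$ ends in $\mathcal A$. The event in the lemma thus requires that fewer than $m$ agents start in $\mathcal D$. This has probability at most $\exp(-\Lambda+Cr)$.

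Let $\mathcal G$ be the event that (R1)–(R3) hold and at most $\Delta-m$ agents start in $B(0,w+vt)$. It is independent of the agents starting in $\mathcal D$. The sums in (R3) have mean zero, so Eq. (4) and a union bound give $\mathbb P(\mathcal G^c)\le\exp(-cr^{4/3})$. Hence the part of our event that lies in $\mathcal G^c$ has probability at most $\exp(-\Lambda)$.

On the remaining part the configuration is regular. Consider an agent with $w+2vt<|X(t)|\le r-C_2\varepsilon$, where $C_2$ is large. Either it starts in $\mathcal D$, or it is outer and Lemma 2 applies. In both cases it ends in $\mathcal A$. The points $X(t)$ form a Poisson process of intensity $\rho$. The number of such agents is therefore Poisson with mean $\Lambda-O(r\varepsilon)$, which proves the claim. ∎

The first half of this proof uses only that $\bar\theta_i(k)$ is determined by the past. Thus no alignment rule can improve on the circular rule's exponent for producing a hole.

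### C. Upper bound on the number of clusters

The geometric argument here follows the usual pattern for random geometric graphs [9,10], with Lemma 3 replacing the static hole probability. Let $K=70$. Call a point $z$ *good* if the following hold at time $t$, and *bad* otherwise.

- **(G1)** Every disc of radius $r$ centered in $B(z,Kr)$ contains at least $m$ agents.
- **(G2)** Any two agents in $B(z,2r)$ are joined by a path of agents in $B(z,Kr)$ with steps of length at most $r$.

**Lemma 4.** $\mathbb P(z\text{ is bad})\le\exp(-\Lambda+Cr\varepsilon)$.

*Proof.* Use a square grid of spacing $1/r$, which has $O(r^4)$ points in $B(z,Kr+1)$. If (G1) fails, the event of Lemma 3 occurs around one of these points, and a union bound suffices.

If (G2) fails for two agents, we consider components of the graph on all agents. There are three cases.

*Case 1: the components of both agents leave $B(z,(K-1)r)$.* For $j=3,\dots,K-2$, take the circle of radius $jr$ about $z$. Along it, place a bounded number of discs of radius $r/8$, with centers at most $r/4$ apart in arc length.

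Each agent has a path in $B(z,Kr)$ that contains a vertex within $r/2$ of this circle. If all the discs on one circle were occupied, they would join the two paths. So each of the 66 circles has an empty disc.

The concentric discs of radius $r/8-vt$ were then empty at time $0$. They are disjoint, and their total area exceeds $\pi r^2$. This case has probability at most $C\exp(-\pi\rho r^2)$.

In the other two cases, some component lies in $B(z,(K-1)r)$. Let $d$ be the longer side of its axis-parallel bounding box, and put $q=vt+1$.

*Case 2: $d\le48q$.* Take a grid point within $1/r$ of an agent of the component. The annulus of Lemma 3 about this point, with $w=72q+1$, is empty. A union bound applies again.

*Case 3: $d>48q$.* Suppose that the longer side is horizontal. The following three disjoint open sets are empty:

- the left half-disc of radius $r$ about a leftmost agent of the component;
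- the right half-disc of radius $r$ about a rightmost agent;
- a rectangle of width $24q$ and height $r/2$ that has a lower corner at a topmost agent and lies in the vertical strip between the first two agents.

Move each of the three anchor points to a nearest point of $\mathbb Z^2$. From each translated set, remove the points within $q$ of its boundary. The resulting sets are disjoint and were empty at time $0$. A convex set loses at most $q$ times its perimeter in this operation, so their total area is at least

$$
\pi r^2+12qr-q\big[(2\pi+5)r+48q\big]\ge\pi r^2 .
$$

There are $O(r^6)$ choices, so this case has probability at most $Cr^6\exp(-\pi\rho r^2)$.

Since $\Lambda\le\pi\rho r^2$, the lemma follows. ∎

Now place a square grid of $O(N)$ sites, with spacing at most $1$, on the torus.

**Lemma 5.** If no site is bad, all agents are core agents and form one cluster. In general, $n_{\rm cl}\le1+25\,\#\{\text{bad sites}\}$.

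*Proof.* For a given cluster, let $S$ be the set of sites within $2r$ of one of its core agents. Suppose $z\in S$ is good. By (G1), $B(z,r)$ contains an agent, and all agents in $B(z,Kr)$ are core agents. By (G2), the agent in $B(z,r)$ belongs to the given cluster. Hence all grid neighbors of $z$ lie in $S$.

It follows that either $S$ contains a bad site, or $S$ is the whole grid and every site is good. In the latter case every agent is a core agent of this cluster. By Eq. (5), a site belongs to $S$ for at most 25 clusters. Finally, if all sites are good, (G1) guarantees that a cluster exists. ∎

### D. Construction of an isolated cluster

The matching lower bound is the main step. Put $\gamma=1/(16t)$.

**Lemma 6.** There is an event $\mathcal E$, determined by the agents starting in $B(0,R+2r)$, on which some cluster lies in $B(0,1)$ at time $t$, and

$$
\mathbb P(\mathcal E)\ge\exp\big(-\Lambda-Cr^{1-\gamma}\ln r\big).
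$$

*Proof.* We remove the agents whose reference trajectories end in the hole, and we plant a small group near its center. This central group interacts with order $r$ agents on the rim. Overriding their influence would cost too much probability, so we choose a path for the group that is compatible with it. Set

$$
M=r^{1-\gamma},\qquad h=r^{-1/10},\qquad \varepsilon_k=r^{-1/4+2\gamma k}\quad(0\le k\le t).
$$

Then $\varepsilon=o(\varepsilon_0)$ and $\varepsilon_t=r^{-1/8}=o(h)$.

*Step 1: the forbidden marks.* Let $F$ be the set of marks with $|X(t)|\le r+h$. It contains all inner marks and no mark with $u>r+b$.

For the circular rule, put $\psi_k=\vartheta(k)-\varphi$ and $W_k=v\sum_{l=k}^{t-1}\cos\psi_l$. Under $\mu$, the $\psi_k$ are independent and symmetric, and their laws do not depend on the position. Also $\mathbb E\cos\psi_k\ge0$ and $\mathbb EW_0=\sigma$. For $u\ge r/2$ and bounded $y$,

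$$
|X(k)-y|=u+W_0-W_k-y\cdot\mathbf e(\varphi)+O(1/r). \tag{8}
$$

Therefore $\mu(F)=\pi\rho\,\mathbb E(r+h-W_0)^2+O(1)$. For the arithmetic rule, $\mu(F)=\pi\rho(r+h)^2$. In both cases,

$$
\mu(F)=\Lambda+O(r^{9/10}). \tag{9}
$$

*Step 2: the planted groups.* Write $\mathbf e_1=(1,0)$. We choose a target path with $y_{k+1}=y_k+v\,\mathbf e(\alpha_k)$ and $y_t=0$. For the arithmetic rule, take $\alpha_k=0$ and $y_k=-(t-k)v\mathbf e_1$. For the circular rule, take the oscillating path

$$
(y_k,\alpha_k)=\begin{cases}(0,0)&(t-k\text{ even}),\\ (v\mathbf e_1,\pi)&(t-k\text{ odd}).\end{cases}
$$

Let $U(x,\alpha)$ be the set of marks for which $|x(0)-x|$, the angular distance from $\theta(0)$ to $\alpha$, and all $|\xi(l)|$ are at most $1/r$. Its measure lies between $r^{-C}$ and $1$. The *central group* consists of the agents with marks in $U_*=U(y_0,\alpha_0)\subset F$.

For the circular rule we also use *steering groups*. For $0\le k\le t-2$, put

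$$
d_k=\mathbf e(\alpha_{k+1}),\qquad U_k=U\big(y_k+(r-v/2-kv)d_k,\ \alpha_{k+1}\big).
$$

A mark in $U_k$ is outer, has $\mathbf e(\vartheta(l))=d_k+O(1/r)$, and satisfies

$$
|X(l)-y_l|=r-v/2+(l-k)v+(y_k-y_l)\cdot d_k+O(1/r).
$$

Since $(y_k-y_l)\cdot d_k\in\{0,v\}$, we obtain

$$
|X(l)-y_l|\ \begin{cases}\le r-v/3&(l\le k),\\ \ge r+v/3&(k<l\le t).\end{cases} \tag{10}
$$

Thus steering group $k$ is visible from the target path exactly up to time $k$. Taking $l=t$ shows that $U_k\cap F=\emptyset$.

*Step 3: a change of measure.* Let $\mathbb Q$ be the law of a Poisson process of marks with intensity $\nu$. For the arithmetic rule, take

$$
\nu=\mathbf 1_{F^c}\,\mu+M\mu(\cdot\,|\,U_*).
$$

For the circular rule, take

$$
\nu=\big(\mathbf 1_{F^c}+\delta\cos\psi_0\,\mathbf 1_{r+b<u\le R+2r}\big)\mu+M\mu(\cdot\,|\,U_*)+\sum_{k=0}^{t-2}3(t-1-k)M\mu(\cdot\,|\,U_k).
$$

Here $\mu(\cdot\,|\,U)$ is the normalized restriction of $\mu$ to $U$. The term containing $\delta$ is the weak outward bias.

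For $0\le k\le t-2$, the influence of the rim on the target path is described by

$$
S_k=\sum_{j\text{ outer}:\ |X_j(k)-y_k|\le r}f(\vartheta_j(k)).
$$

Only agents with $|u-r|\le b$ contribute, so the bias does not affect $S_k$. We claim that

$$
\mathbb E_{\mathbb Q}S_k=\begin{cases}0&\text{(arithmetic rule)},\\ \lambda_kd_k+O(1)\ \text{ with }\lambda_k\ge3M&\text{(circular rule)}.\end{cases} \tag{11}
$$

For the arithmetic rule, reflect positions in the horizontal axis and change the signs of all angles. This preserves $\nu$ and $y_k$ and reverses the sign of $S_k$, so the mean is zero.

For the circular rule, first consider the part $\mathbf 1_{F^c}\mu$ of $\nu$. Fix $\varphi$ and all $\psi_l$. By Eq. (8), the two conditions $|X(t)|>r+h$ and $|X(k)-y_k|\le r$ restrict $u$ to a set of length

$$
\big(y_k\cdot\mathbf e(\varphi)-h+W_k\big)_++O(1/r).
$$

On this set $u=r+O(1)$. Terms containing $\sin\psi_k$ average to zero in the leading expression. The contribution to $\mathbb E_{\mathbb Q}S_k$ is therefore

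$$
\rho r\int_0^{2\pi}\mathbf e(\varphi)\,g_k\big(y_k\cdot\mathbf e(\varphi)-h\big)\,d\varphi+O(1),\qquad g_k(p)=\mathbb E\big[\cos\psi_k\,(p+W_k)_+\big]. \tag{12}
$$

The function $g_k$ is nondecreasing. Indeed, for $p<p'$ and with the other angles fixed, $(p'+W_k)_+-(p+W_k)_+$ is a nonnegative, nondecreasing function of $\cos\psi_k$. Its covariance with $\cos\psi_k$ is therefore nonnegative, and $\mathbb E\cos\psi_k\ge0$.

If $y_k=0$, the integral in Eq. (12) vanishes. If $y_k=v\mathbf e_1$, its vertical component vanishes, and pairing $\varphi$ with $\pi-\varphi$ shows that its horizontal component is nonnegative. In the latter case $d_k=\mathbf e_1$. So the integral is always a nonnegative multiple of $d_k$. This is the reason for choosing the oscillating path.

By Eq. (10), the steering groups add

$$
3Md_k\sum_{l=k}^{t-2}(-1)^{l-k}(t-1-l)+O(M/r).
$$

The alternating sum is at least $1$. This proves Eq. (11).

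*Step 4: the event.* Let $\mathcal E$ be the event that the following hold, where $C_3$ is a large constant and $k$ ranges over $0,\dots,t-2$.

- **(E1)** No mark lies in $F\setminus U_*$, and the size $n_*$ of the central group lies in $[M/2,2M]$.
- **(E2)** The configuration is regular.
- **(E3)** At most $C_3r$ outer agents have $|X(k)-y_k|\le r+1$, and at most $C_3r\varepsilon_k$ have $\big||X(k)-y_k|-r\big|\le2\varepsilon_k$.
- **(E4)** $|S_k-\mathbb E_{\mathbb Q}S_k|\le r^{3/4}$.

We check that $\mathbb Q(\mathcal E)\to1$. Condition (E1) follows from the definition of $\nu$.

For (E2), the marks with $|u-r|\le b$ have total intensity $O(r)$, including the steering groups. Under the circular rule, in the biased region, $\mathbf e(\vartheta(0))$ has mean $(\delta/2)\mathbf e(\varphi)$, and $\mathbf e(\vartheta(k))$ has mean $s\,\mathbf e(\varphi)$ for $k\ge1$. Under the arithmetic rule, $\vartheta(k)$ has mean zero for $u>r+b$. Hence the sum in (R3) has mean $\tau_k(z)+O(r)$. The count in (R1) has mean between $\rho r^2/2-O(r)$ and $\pi\rho r^2+O(r)$, and the count in (R2) has mean $O(r)$. By Eq. (4), these conditions fail with total probability at most $Cr^2\exp(-c\ln^2r)$.

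The two counts in (E3) have means $O(r)$ and $O(r\varepsilon_k)$. For the circular rule this follows from Eqs. (8) and (10). For the arithmetic rule, the first bound holds because the agents counted start within a bounded distance of $\partial B(0,r)$. The second holds because $X(k)$ has intensity $\rho$ under $\mu$. Equation (4) now gives (E3) and (E4) with probability tending to one.

*Step 5: the true dynamics on $\mathcal E$.* We show by induction that every central agent $i$ satisfies

$$
|x_i(k)-y_k|\le\varepsilon_k\quad(k\le t),\qquad|\theta_i(k)-\alpha_k|\le\varepsilon_k\quad(k<t). \tag{13}
$$

This holds at $k=0$. The position bound propagates because $(1+v)\varepsilon_k\le\varepsilon_{k+1}$.

For the heading bound, let $k\le t-2$. The neighbors of $i$ are the whole central group and some outer agents. By Lemma 2 and $\varepsilon=o(\varepsilon_k)$, these outer neighbors differ from the agents in $S_k$ only by agents in the second count of (E3). Using (E3), (E4), and Lemma 2 for the headings, we get

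$$
\sum_{j\in\mathcal N_i(k)}f(\theta_j(k))=\mathbb E_{\mathbb Q}S_k+n_*f(\alpha_k)+O(r\varepsilon_k).
$$

For the arithmetic rule, the right side is $O(r\varepsilon_k)$, and there are at least $M/2$ neighbors. For the circular rule, $f(\alpha_k)=-d_k$. The right side is then $(\lambda_k-n_*)d_k+O(r\varepsilon_k)$, with $\lambda_k-n_*\ge M$. In both cases,

$$
|\theta_i(k+1)-\alpha_{k+1}|\le Cr\varepsilon_k/M+1/r\le r^{2\gamma}\varepsilon_k=\varepsilon_{k+1}.
$$

This proves Eq. (13).

At time $t$, the central group lies in $B(0,\varepsilon_t)$ and has at least $M/2\ge m$ members. By (E1) and Lemma 2, every other agent starting in $B(0,2r)$ has

$$
|x(t)|>r+h-C\varepsilon>r+\varepsilon_t .
$$

Agents starting farther away cannot come this close. The central group is therefore a cluster.

*Step 6: the probability.* Let $\mathbb P'$ be the Poisson law whose intensity $\mu'$ is $\mu$ with $F\setminus U_*$ removed. Then

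$$
\mathbb P(\mathcal E)\ge\exp(-\mu(F))\,\mathbb P'(\mathcal E).
$$

With $\chi=d\nu/d\mu'$, the relative entropy of $\mathbb Q$ with respect to $\mathbb P'$ is

$$
H=\int(\chi\ln\chi-\chi+1)\,d\mu'=O(\delta^2r^2+M\ln r)=O(r^{1-\gamma}\ln r).
$$

Here the integrand is at most $\delta^2$ in the biased region. On the planted sets, $\chi\le r^C$ and the total $\nu$-mass is $O(M)$.

The standard entropy inequality (see, e.g., Ref. [17]) gives

$$
H\ge\mathbb Q(\mathcal E)\ln\frac1{\mathbb P'(\mathcal E)}-\ln2 .
$$

Since $\mathbb Q(\mathcal E)\ge1/2$, we have $\mathbb P'(\mathcal E)\ge\exp(-2H)/4$. Together with Eq. (9), this proves the lemma. ∎

### E. Proofs of Theorems 2 and 3

Assume that $r$ is large and $r\le2r_0$. Lemmas 1, 4, and 5 give, for the $N$-agent system,

$$
\mathbb E\,\#\{\text{bad sites}\}\le N\exp(-\Lambda+Cr\varepsilon),\qquad \mathbb En_{\rm cl}\le1+N\exp(-\Lambda+Cr\varepsilon). \tag{14}
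$$

The torus also contains $cN/r^2$ disjoint discs of radius $R+2r$. In the Poisson system, the corresponding translates of $\mathcal E$ are independent and produce distinct clusters. So $n_{\rm cl}$ is at least a binomial variable of mean

$$
\bar n\ge N\exp\big(-\Lambda-Cr^{1-\gamma}\ln r\big). \tag{15}
$$

*Proof of Theorem 2.* Fix $r$, divide the bounds on the mean cluster count by $N$, and let $N\to\infty$. Both means converge to $\beta(r)$ by Sec. V. Since $a<\gamma$, both error terms in the exponents are $o(r^{1-a})$. ∎

*Proof of Theorem 3.* For (i), first suppose that $r\le2r_0$. Then $\Lambda\ge\ln N+2\pi\rho r_0^{1-a}$. By Eq. (14), with probability tending to one there is no bad site, and Lemma 5 applies.

If $r>2r_0$, apply the case just proved with observation time $1$ and radius $3r_0/2$. The positions at time $1$ do not depend on the radius. Between times $1$ and $t$, each pair distance changes by at most $2vt<r_0/2$. Every edge of that graph is therefore present at time $t$ with radius $r$. This proves (i).

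In (ii), we have $\ln N-\Lambda\ge\pi\rho r_0^{1-a}$. Hence $\bar n\ge\exp(cr_0^{1-a})$, which grows faster than $\ln N$. By Chernoff's bound and Lemma 1(b),

$$
\mathbb P(n_{\rm cl}<\bar n/2)\le C\sqrt N\exp(-\bar n/8)\to0 .
$$

Markov's inequality and Eq. (14) give $n_{\rm cl}\le N\exp(-\Lambda+r^{3/4})$ with probability tending to one. These two bounds prove (ii). ∎

## VII. Discussions on the cluster phases

Reference [6] distinguishes states with no clusters (A1, B1), many clusters (A2, A2′, B2), and one cluster (A3, B3). State A2′ is the one with vanishing $v_{\rm icop}$, and it was not observed there. Theorem 1 proves that A2′ is absent in the thermodynamic limit at fixed $t$. It also excludes A1, B1, A3, and B3, leaving only A2 and B2. A giant cluster may still coexist with the small ones. Its appearance is the separate question of percolation [4].

The published fits already show a small positive slope in the apparent single-cluster regime. The table lists the slopes reported in Ref. [6] for $\rho=4$, $\eta=4$, $m=5$, and $t=100$.

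| $r$ | fitted slope [6] | $\exp(-\pi\rho r^2)$ |
|---|---|---|
| 0.7 | $3.7\times10^{-3}$ | $2.1\times10^{-3}$ |
| 0.8 | $4.5\times10^{-4}$ | $3.2\times10^{-4}$ |
| 0.9 | $4.7\times10^{-5}$ | $3.8\times10^{-5}$ |
| 1.0 | $(3.2\pm0.6)\times10^{-6}$ | $3.5\times10^{-6}$ |

The last slope was interpreted there as zero. At that slope, a second cluster becomes typical only for $N$ of order $3\times10^5$, whereas the fit used $N\le10^3$. The final column is the leading form of Theorem 2 for the arithmetic rule. The agreement is only indicative, because those simulations have $vt=3>r$ and our large-radius estimates do not cover that range.

## VIII. Conclusions

At every fixed radius and observation time, the Vicsek model has an extensive number of DBSCAN clusters. The crossover to one cluster moves with the system size and lies at

$$
r=\sqrt{\frac{\ln N}{\pi\rho}}+\sigma+o(1).
$$

The shift is zero for the arithmetic rule. For the circular rule it is the mean distance that a fully aligned noisy flow travels in $t-1$ steps. The cluster count thus distinguishes the two rules quantitatively.

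Our constants depend on $t$, and we make no claim about the stationary state obtained by letting $t\to\infty$ first. The construction for the circular rule also uses the update order in Eq. (1), which is that of Ref. [6]. Whether the same construction has an analogue when positions are advanced with the new headings remains open.

## Appendix A: Table of variables

| variable | description |
|---|---|
| $N$, $L$, $\rho$ | number of agents, side of the torus, density |
| $v$, $\eta$, $t$ | speed, noise magnitude, observation time |
| $r$, $m$ | common interaction and DBSCAN radius, core threshold |
| $n_{\rm cl}$, $\beta(r)$ | number of clusters, limit of $n_{\rm cl}/N$ |
| $s$, $\sigma$ | mean cosine of the noise, threshold shift |
| $r_0$, $\Lambda$ | $\sqrt{\ln N/(\pi\rho)}$, $\pi\rho(r-\sigma)^2$ |
| $X(k)$, $\vartheta(k)$ | reference position and heading |
| $y_k$, $\alpha_k$ | target position and heading of the central group |
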